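\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{algorithm}{Algorithm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Bayesian Smoothing for Markov Regime Switching Models:\\
An Adjoint Recursion and Its Sharp Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper constructs a smoother for the GPB($N$) and IMM($N$) filters and bounds its distance from the exact Bayesian smoother. The smoother makes one backward pass and inverts no matrices beyond those inverted by the filter. If the Kalman filters along regime paths forget at rate $\rho$, the errors in smoothed probabilities, means and covariances are at most $\rho^{(3-o(1))N}$, uniformly in the sample length. The model may be misspecified, and the noise covariances may be singular. The exponent three is best possible. The bound requires the data to have a bounded mean square around the date of interest, and no observation to be exponentially large in $N$. We show that the second condition cannot be dropped for the standard filter, and that periodic restarts remove it. We also show that the smoother of Hashimzade, Kirsanov, Kirsanova and Maih (2024) need not converge to the exact one as $N$ grows.
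\end{abstract}

Keywords: Markov switching models, Filtering, Smoothing, Error bounds

JEL Reference Number: C11, C32, C63

\section{Introduction}

Exact inference in a state-space model with $h$ regimes and $n$ observations involves $h^n$ Kalman filters. Practical algorithms keep one filter for each history of the last $N$ regimes and merge the rest by matching two moments. The filter of Kim (1994) and the Interacting Multiple Model (IMM) filter of Blom and Bar-Shalom (1988) are the best known examples.

Our starting point is Hashimzade, Kirsanov, Kirsanova and Maih (2024), hereafter HKKM.\footnote{A revised version appeared as Hashimzade et al.\ (2026). Algorithm numbers, and all our statements about their smoother, refer to the 2024 text.} They set out the Generalised Pseudo-Bayesian (GPB) and IMM filters of any order $N$. Their main theoretical result is a matching smoother that needs no additional matrix inversions, which matters in economic models with singular covariances. They assess its accuracy by simulation. This leaves open whether a larger $N$ brings the estimates close to the exact ones, how quickly, and whether errors accumulate in long samples.

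This paper makes three contributions. First, we derive a different smoother by differentiating the likelihood that the filter computes. It also avoids additional inversions, and it is exact when $N\ge n$. The HKKM smoother averages future innovations with prior transition probabilities, and we show that it can be arbitrarily less accurate than the filter at every order $N\geq2$.

Second, we prove that the filter and the new smoother converge to the exact ones at the \emph{cube} of the forgetting rate of the Kalman filter, uniformly in $n$. An example shows that the exponent cannot be increased.

Third, we examine the role of outliers. One burst of very large observations can leave the GPB filter wrong arbitrarily long after the exact filter has forgotten it. Restarting the filter on overlapping blocks removes this problem and preserves the rate.

Several ingredients are known. That backward recursions are derivatives of forward recursions is explained by Eisner (2016) for hidden Markov models, and by Colemont et al.\ (2026) for the single-regime smoother. Our single-regime case is the recursion of de Jong (1988); see Durbin and Koopman (2012). Other smoothers for switching models include expectation propagation (Zoeter and Heskes, 2005), expectation correction (Barber, 2006) and the two-filter method of Balenzuela et al.\ (2022). Kim and Kang (2019) examine the error in Kim's likelihood numerically. A working paper by Li, which we have not been able to consult, studies the asymptotics of the estimator based on such an approximate likelihood, so we claim no priority for convergence of the likelihood as such. Our proof combines Lindeberg's replacement method with the contraction theorem of Birkhoff (1957), used in filtering by Atar and Zeitouni (1997). We know of no earlier sharp rate, uniform in $n$, for these filters or for a matching smoother.

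Section \ref{S2} presents the algorithms. Section \ref{S3} states and proves the error bounds. Section \ref{S4} contains the three examples, and Section \ref{S5} concludes.

\section{Switching Filters and the Adjoint Smoother\label{S2}}

\subsection{The Smoothing Problem}

The model is
\begin{align*}
y_t&=c_{y,s_t}+Z_{s_t}\alpha_t+g_{s_t}\varepsilon_t,\\
\alpha_t&=c_{\alpha,s_t}+T_{s_t}\alpha_{t-1}+R_{s_t}\eta_t,\qquad t=1,\dots,n.
\end{align*}
The regime $s_t\in\{1,\dots,h\}$ is a Markov chain with transition matrix $Q$. The chain, the standard Gaussian shocks and $\alpha_0\sim\mathcal N(a_0,P_0)$ are independent. We put $s_0=0$ and write $Q(0,\cdot)$ for the law of $s_1$. Only \emph{admissible} regime sequences, those of positive probability, are considered. The objects of interest are the probabilities of $s_t$ and the mean and covariance of $\alpha_t$, given $Y_n=\{y_1,\dots,y_n\}$. Filtering is the case $t=n$.

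The Kalman step at date $u$ in regime $j$ maps $x=(a,P)$ to $(a^+,P^+)$ by
\begin{gather*}
a^-=c_{\alpha,j}+T_ja,\qquad P^-=T_jPT_j'+R_jR_j',\\
v=y_u-c_{y,j}-Z_ja^-,\qquad F=Z_jP^-Z_j'+g_jg_j',\qquad K=P^-Z_j'F^{-1},\\
a^+=a^-+Kv,\qquad P^+=(I-KZ_j)P^-.
\end{gather*}
Its likelihood $\Lambda$ is the $\mathcal N(0,F)$ density at $v$. Define
\[
L=(I-KZ_j)T_j,\qquad \psi=T_j'Z_j'F^{-1}v,\qquad J=T_j'Z_j'F^{-1}Z_jT_j.
\]
Since $\delta K=(I-KZ_j)\,\delta P^-Z_j'F^{-1}$, the differential of the step is
\begin{equation}\label{dK}
\begin{gathered}
\delta a^+=L(\delta a+\delta P\,\psi),\qquad \delta P^+=L\,\delta P\,L',\\
\delta\log\Lambda=\psi'\delta a+\tfrac12\tr[(\psi\psi'-J)\delta P].
\end{gathered}
\end{equation}

\subsection{The Two Families of Filters}

Fix $N\ge2$. Let $\cH_u=(s_{u-N+1},\dots,s_u)$ be the history at date $u$ and $\cC_u=(s_{u-N+2},\dots,s_u)$ the collapsed history, omitting dates before $1$. Each carries a \emph{component}, consisting of an unnormalised weight $\gamma$ and moments $x=(a,P)$.

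\begin{algorithm}\label{A1} GPB($N$) Filter\end{algorithm}

\textbf{Step 0.} Start with the single component $(1,a_0,P_0)$. Repeat Steps 1 and 2 for $u=1,\dots,n$.

\textbf{Step 1.} For each $\cH=(\cC_{u-1},s_u)$, apply the Kalman step to its parent $\cC_{u-1}$. This gives $a^\cH$, $P^\cH$, $\Lambda^\cH$ and $\gamma^\cH=\gamma^{\cC_{u-1}}Q(s_{u-1},s_u)\Lambda^\cH$.

\textbf{Step 2.} For each $\cC=\cC_u$, summing over the histories $\cH$ that end in $\cC$, set
\[
\gamma^\cC=\sum\gamma^\cH,\qquad a^\cC=\sum w^\cH a^\cH,\qquad
P^\cC=\sum w^\cH(P^\cH+d^\cH d^{\cH\prime}),
\]
where $w^\cH=\gamma^\cH/\gamma^\cC$ and $d^\cH=a^\cH-a^\cC$.

\medskip
The total weight $\hat\cL$ at date $n$ approximates the likelihood $\cL$. With $D^\cH=P^\cH+d^\cH d^{\cH\prime}-P^\cC$, moment matching reads
\begin{equation}\label{match}
\sum w^\cH d^\cH=0,\qquad \sum w^\cH D^\cH=0.
\end{equation}
The differential of Step 2 is therefore
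\begin{equation}\label{dC}
\begin{aligned}
\delta\log\gamma^\cC&=\sum w^\cH\,\delta\log\gamma^\cH,\\
\delta a^\cC&=\sum w^\cH(\delta a^\cH+d^\cH\,\delta\log\gamma^\cH),\\
\delta P^\cC&=\sum w^\cH(\delta P^\cH+\delta a^\cH d^{\cH\prime}+d^\cH\delta a^{\cH\prime}+D^\cH\,\delta\log\gamma^\cH).
\end{aligned}
\end{equation}

For each target $\cH_{u+1}$, the IMM($N$) filter mixes the overlapping histories $\cH_u$ with weights proportional to $Q(s_u,s_{u+1})\gamma^{\cH_u}$. When $N\ge2$ the target fixes $s_u$, so the factor $Q$ cancels and the mixing is Step 2. Thus IMM($N$) and GPB($N$) coincide for $N\ge2$, and our results cover both.

\subsection{Smoothing}

The smoother attaches a scalar $b$, a vector $r$ and a symmetric matrix $M$ to each component.

\begin{algorithm}\label{A2} Adjoint Smoother\end{algorithm}

\textbf{Step 0.} At date $n$ set $b^\cH=\gamma^\cH/\hat\cL$, $r^\cH=0$ and $M^\cH=0$. Repeat Steps 1 and 2 for $u=n-1,\dots,1$.

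\textbf{Step 1.} For each $\cC$ at date $u$ set
\begin{gather*}
b^\cC=\sum b,\qquad r^\cC=\sum(b\psi+L'r),\\
M^\cC=\sum\big[b(\psi\psi'-J)+L'r\psi'+\psi r'L+L'ML\big].
\end{gather*}
The sums run over the histories $(\cC,s_{u+1})$, to which all quantities on the right belong.

\textbf{Step 2.} For each $\cH$ at date $u$ that ends in $\cC$ set
\begin{gather*}
b^\cH=w^\cH\big[b^\cC+r^{\cC\prime}d^\cH+\tfrac12\tr(M^\cC D^\cH)\big],\\
r^\cH=w^\cH(r^\cC+M^\cC d^\cH),\qquad M^\cH=w^\cH M^\cC.
\end{gather*}

\textbf{Step 3.} Summing over the histories $\cH$ at date $t$, report
\begin{gather*}
\hat\mu^{(j)}_{t|n}=\sum_{s_t=j}b,\qquad \hat\alpha_{t|n}=\sum(ba+Pr),\\
\hat P_{t|n}=\sum\big[b(P+aa')+Pra'+ar'P+PMP\big]-\hat\alpha_{t|n}\hat\alpha_{t|n}'.
\end{gather*}

The only inverses used are the matrices $F^{-1}$ of the filter. Like the filter, the smoother takes $O(nh^N)$ matrix operations.

To interpret the output, let $f(j,\alpha)=f_0+f_1'\alpha+\frac12\alpha'f_2\alpha$, where $f_2$ is symmetric and the coefficients may depend on $j$. By \emph{tilting} we mean multiplying every weighted Gaussian by $\exp(\theta f(s_t,\alpha))$ between Steps 1 and 2 of the filter at date $t$. For small $\theta$ this replaces $(a,P)$ by
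\begin{equation}\label{tilt}
a^\theta=a+\theta P^\theta\nabla f(a),\qquad P^\theta=(I-\theta Pf_2)^{-1}P,
\end{equation}
and adds $\theta f(a)-\frac12\log\det(I-\theta Pf_2)+\frac12\theta^2\nabla f(a)'P^\theta\nabla f(a)$ to $\log\gamma$. We treat the tilt as part of the Kalman step at date $t$ and include this last term in $\log\Lambda_t$. Let $\hat\cL(\theta)$ be the resulting total weight.

\begin{lemma}\label{L1}
For $f=1\{s_t=j\}$, and for $f$ any quadratic polynomial in $\alpha_t$, the estimate of $\E[f\mid Y_n]$ given by Algorithm \ref{A2} is $\partial_\theta\log\hat\cL(0)$. If $N\ge n$, all outputs are exact.
\end{lemma}

\begin{proof}
Regard $\hat\cL$ as a function of the components at any one stage of the filter. We claim that
\[
\delta\log\hat\cL=\sum\big[b\,\delta\log\gamma+r'\delta a+\tfrac12\tr(M\,\delta P)\big].
\]
This holds at date $n$ by Step 0. Substituting (\ref{dK}) and collecting coefficients gives Step 1. Substituting (\ref{dC}) gives Step 2. The claim follows by backward induction.

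The derivatives of the tilt at zero are $f(a)+\frac12\tr(f_2P)$ for $\log\gamma$, $P\nabla f(a)$ for $a$, and $Pf_2P$ for $P$. Inserting them gives Step 3. If $N\ge n$, nothing is merged before the last observation, so $\hat\cL(\theta)=\cL\,\E[\exp(\theta f)\mid Y_n]$.
\end{proof}

Taking $f=1$ shows that the $\hat\mu^{(j)}_{t|n}$ sum to one. They need not be nonnegative, nor need $\hat P_{t|n}$ be positive semidefinite. Projecting onto the simplex and the semidefinite cone repairs this without increasing the errors considered below.

We also use a variant that costs at most three times as much.

\begin{algorithm}\label{A3} Restarted Smoother\end{algorithm}

\textbf{Step 1.} Put $W=N^4$. Cut the dates into consecutive blocks of length $W$, the last possibly shorter. Extend each block by $W$ dates on both sides, as far as the sample allows.

\textbf{Step 2.} Run Algorithms \ref{A1} and \ref{A2} on each extended block as if it were the whole sample. Keep the output for the dates of the original block.

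\section{Validating the Smoother\label{S3}}

\subsection{Assumptions and Evaluation Criterion}

For a regime path $s$, let $x_u(s)=(a_u(s),P_u(s))$ be the Kalman filter along $s$, started at $(a_0,P_0)$. Write $\Phi_{j,u}=L_u\cdots L_{j+1}$.

\begin{assumption}\label{As}
Some power $Q^\nu$ has positive entries. There are $\rho\in(0,1)$ and $C_0$ such that, along every admissible path, the matrices $F_u$ are invertible and
\[
\|P_u\|\le C_0,\qquad\|F_u^{-1}\|\le C_0,\qquad\|\Phi_{j,u}\|\le C_0\rho^{u-j}\quad(0\le j\le u).
\]
\end{assumption}

This is uniform stability of the Kalman filter, and it does not involve the data. Here are two sufficient conditions for the displayed bounds.

First, suppose that admissible products of the $T_j$ decay at a uniform geometric rate, and that $R_jR_j'$ and $Z_jZ_j'+g_jg_j'$ are positive definite. Then $cI\le P_u^-\le CI$. The matrices $A_u=T_{s_{u+1}}(I-K_uZ_{s_u})$ satisfy $A_uP_u^-A_u'\le P_{u+1}^--cI\le(1-c/C)P^-_{u+1}$, which gives the decay.

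Second, suppose that $g_j=0$, $P_0=0$ and each $Z_jR_j$ is square and invertible. Then $P_u=0$, and it suffices that admissible products of the matrices $(I-R_j(Z_jR_j)^{-1}Z_j)T_j$ decay at a uniform geometric rate.

The data are an arbitrary sequence. We use two conditions on them:
\begin{gather}
\sum_{|u-t|\le k}|y_u|^2\le B(k+N)\quad\text{for all }k\ge0,\label{local}\\
\max_{u\le n}|y_u|\le e^{\kappa N}.\label{global}
\end{gather}
Our criterion, in Euclidean and Frobenius norms, is
\[
\mathcal E_{t,n}=\big|\hat\mu_{t|n}-\Pr[s_t=\cdot\mid Y_n]\big|
+\big|\hat\alpha_{t|n}-\E[\alpha_t\mid Y_n]\big|
+\big|\hat P_{t|n}-\operatorname{Var}[\alpha_t\mid Y_n]\big|.
\]

\subsection{Results}

\begin{theorem}\label{T}
Let Assumption \ref{As} hold and let $\rho<\lambda<1$. There is $\kappa>0$, and for every $B$ there is $N_0$, such that the following hold for all $N\ge N_0$ and all $1\le t\le n$.
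\begin{enumerate}
\item Under (\ref{global}), the filter is well defined and $|\log\hat\cL-\log\cL|\le n\lambda^{3N}$.
\item Under (\ref{local}) and (\ref{global}), Algorithm \ref{A2} has $\mathcal E_{t,n}\le\lambda^{3N}$.
\item Under (\ref{local}) alone, Algorithm \ref{A3} has $\mathcal E_{t,n}\le\lambda^{3N}$.
\end{enumerate}
\end{theorem}

Section \ref{S4} shows that $\lambda<\rho$ is impossible in general, and that (\ref{global}) cannot be dropped from part 2.

\begin{corollary}
Let Assumption \ref{As} hold and let $\rho<\lambda<1$.
\begin{enumerate}
\item If the data are any strictly stationary process with finite variance, then Algorithm \ref{A3} satisfies $\sup_{t\le n}\Pr[\mathcal E_{t,n}>\lambda^{3N}]\to0$ as $N\to\infty$, the supremum being over both $t$ and $n$.
\item Suppose that the model generates the data and that admissible products of the $T_j$ decay at a uniform geometric rate. For every $A$ and all large $N$, $\Pr[\mathcal E_{t,n}>\lambda^{3N}]\le e^{-AN}$. This holds for all $n$ with Algorithm \ref{A3}, and for all $n\le\exp(e^{\kappa N})$ with Algorithm \ref{A2}.
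\end{enumerate}
\end{corollary}

\begin{proof}
In the first case the maximal ergodic theorem shows that (\ref{local}) fails with probability $O(1/B)$, uniformly in $t$, $n$ and $N$. In the second case, given the regimes, the data are Gaussian with bounded means and a covariance matrix of bounded operator norm. Hence $\E\exp(c\sum_{u\in I}|y_u|^2)\le e^{C|I|}$ for every set of dates $I$. By a union bound, (\ref{local}) fails with probability $O(e^{-cBN})$ for large $B$, and (\ref{global}) fails with probability at most $n\exp(C-ce^{2\kappa N})$.
\end{proof}

The proof of the theorem has two parts. Gaussians that are merged differ by about $\rho^N$ in mean and $\rho^{2N}$ in covariance, so one collapse costs about $\rho^{3N}$. Collapses further than $W$ from $t$ have a negligible total effect.

\subsection{Preliminaries}

The letters $c,C$ denote positive constants that depend only on the model and, from Section \ref{far} on, on $B$. It suffices to consider $f$ equal to a regime indicator, a coordinate of $\alpha_t$, or a product of two coordinates. Put
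\[
z_u=\max_{1\le i\le n}\rho^{|u-i|/2}(1+|y_i|),\qquad\text{so that}\quad z_u\le\rho^{-|u-j|/2}z_j.
\]

If matrices $A_i$ satisfy $\|A_u\cdots A_{j+1}\|\le C_*\rho^{u-j}$ for all $j\le u$, then expanding the product gives
\begin{equation}\label{prod}
\|(A_u+E_u)\cdots(A_{j+1}+E_{j+1})\|\le C_*\prod_{i=j+1}^u(\rho+C_*\|E_i\|).
\end{equation}

We shall run Kalman steps with complex $a$ and complex symmetric $P$; a prime never conjugates. Call a sequence of Kalman steps \emph{regular} if, with constants depending only on the model,
\[
|a_u|\le Cz_u,\qquad\|P_u\|\le C,\qquad\operatorname{Re}F_u\ge cI,\qquad\|\Phi_{j,u}\|\le C\rho^{u-j}.
\]
On the convex set $\operatorname{Re}F\ge cI$ the inverse is bounded and $\log\det F$ is holomorphic.

\begin{lemma}\label{L2}
1. Let two regular sequences use the same regimes after date $j$, and put $\Delta=|a_j-\tilde a_j|+z_j\|P_j-\tilde P_j\|$. For $u>j$,
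\begin{gather*}
\|P_u-\tilde P_u\|\le C\rho^{2(u-j)}\|P_j-\tilde P_j\|,\qquad|a_u-\tilde a_u|\le C\rho^{u-j}\Delta,\\
|\log\Lambda_u-\log\tilde\Lambda_u|\le C\rho^{(u-j)/2}z_j\Delta.
\end{gather*}
2. The sequence $x_u(s)$ is regular. So is the sequence along $s$ started at date $j$ from any $(a,P)$ with $|a-a_j(s)|\le1$ and $\|P-P_j(s)\|\le c$.
\end{lemma}

\begin{proof}
The identity $K-\tilde K=(I-KZ)(P^--\tilde P^-)Z'\tilde F^{-1}$ gives the finite versions of (\ref{dK}),
\[
P^+-\tilde P^+=L(P-\tilde P)\tilde L',\qquad a^+-\tilde a^+=L\big[a-\tilde a+(P-\tilde P)\tilde\psi\big].
\]
Iterating them, with $|\tilde\psi_i|\le Cz_i\le C\rho^{-(i-j)/2}z_j$, proves the first two bounds. The third follows because its left side is at most $Cz_u|a_{u-1}-\tilde a_{u-1}|+Cz_u^2\|P_{u-1}-\tilde P_{u-1}\|$.

For part 2, note that $a_u=L_ua_{u-1}+O(1+|y_u|)$, so the bound on $a_u$ follows from the other three bounds. This settles $x_u(s)$. For the perturbed sequence put $\epsilon=\|P-P_j(s)\|$, and suppose that $\|\tilde P_i-P_i\|\le2C_0^2\epsilon\rho^{2(i-j)}$ for $j\le i<u$. If $\epsilon$ is small, then $\operatorname{Re}\tilde F_i\ge cI$ for $j<i\le u$, and $\sum_{j<i\le u}\|\tilde L_i-L_i\|\le C\epsilon$. By (\ref{prod}), $\|\tilde\Phi_{i,u}\|\le2C_0\rho^{u-i}$. Since $P_u-\tilde P_u=\Phi_{j,u}(P_j-\tilde P_j)\tilde\Phi_{j,u}'$, the induction continues.
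\end{proof}

\subsection{The Cost of One Collapse}

Assume (\ref{global}) and put $\Gamma=e^{\kappa N}$. Write $X\prec Y$ if $|X|\le\Gamma^pY$ for all $N\ge N_0$, where $p$ is an absolute constant. We write $O_\prec(Y)$ for such a quantity. Constants, fixed powers of $N$ and the $z_u$ are all $\prec1$. Only finitely many exponents $p$ occur. We choose $\kappa$ so small that, for each of them,
\begin{equation}\label{kappa}
\Gamma^p\le\rho^{-N/4}\qquad\text{and}\qquad\Gamma^p\le(\lambda/\rho)^N.
\end{equation}

Let $\theta$ be complex with $|\theta|\le\Gamma^{-8}$. Let $\mathbb B_j(s)$ be the complex ball of radius $\Gamma^{-4}$ about $x_j(s)$; its \emph{half ball} has half that radius. Let $\cK_{j,u}$ be the composition of the steps at dates $j+1,\dots,u$ along $s$, including the tilt if $j<t\le u$. Applying Lemma \ref{L2} before and after date $t$, and (\ref{tilt}) at date $t$, gives three facts.

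\begin{enumerate}
\item[(F1)] On $\mathbb B_j(s)$ the map $\cK_{j,u}$ is holomorphic and $\prec1$. By Cauchy's estimates its first two derivatives are $\prec1$ on the half ball. The tilted exact filter $x_u^\theta(s)$ is within $C\Gamma^{-7}$ of $x_u(s)$.
\item[(F2)] From any start in $\mathbb B_j(s)$, $\sum_{u>j}|\log\Lambda_u-\log\Lambda_u(s)|\le C\Gamma^{-2}$. Here $\Lambda_u(s)>0$ is the exact untilted value.
\item[(F3)] Let $s$ and $\tilde s$ agree after date $j$, and let $x\in\mathbb B_j(s)$, $\tilde x\in\mathbb B_j(\tilde s)$. Their images under $\cK_{j,u}$ differ by $O_\prec(\rho^{u-j}\|x-\tilde x\|)$ in mean and by $O_\prec(\rho^{2(u-j)}\|x-\tilde x\|)$ in covariance.
\end{enumerate}

Call $(\theta,k)$ \emph{allowed} if $k\le n$ and either $\theta=0$, or $|\theta|\le\Gamma^{-8}$ and $k\le t+W$.

\begin{lemma}\label{L3}
Let $(\theta,k)$ be allowed. The tilted filter is well defined through date $k$, and its weights satisfy $|\arg\gamma|\le1/N$. For $u\le k$ and every path $s$, the components of $\cH_u(s)$ and $\cC_u(s)$ satisfy
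\[
a-a_u^\theta(s)\prec\rho^N,\qquad P-P_u^\theta(s)\prec\rho^{2N}.
\]
\end{lemma}

\begin{proof}
Put $\epsilon=\rho^{2N/3}$. We show by induction that $\|x^{\cH_u(s)}-x_u^\theta(s)\|\le\epsilon$ for all $s$. The induction also covers the weights: they are positive if $\theta=0$ or $u<t$, and otherwise $|\arg\gamma|\le C(u-t+1)\Gamma^{-2}\le1/N$.

Suppose this holds at dates $i<u$. At those dates $\sum|w^\cH|\le1/\cos(1/N)\le1+1/N$. Histories that are merged share their last $N-1$ regimes, so by (F3) their moments differ by $O_\prec(\epsilon)$. Hence
\begin{equation}\label{avg}
x^\cH-x^\cC\prec\epsilon,\qquad x^\cC=\sum w^\cH x^\cH+O_\prec(\epsilon^2).
\end{equation}
All these points lie in the half ball of any path ending in $\cC$. So the step at date $u$ is defined, and (F2) extends the bound on the weights.

If $u\le N$, the uncollapsed components at date $u$ are exact. Otherwise fix $s$ and put $j=u-N$. Every ancestor of $\cH_u(s)$ at a date $i\in(j,u)$ agrees with $s$ at dates $j+1,\dots,i$. For a collapsed ancestor $\cC$, Taylor's formula with (F1) and (\ref{avg}) gives
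\[
\cK_{i,u}(x^\cC)=\sum w^\cH\cK_{i,u}(x^\cH)+O_\prec(\epsilon^2).
\]
Moreover, $\cK_{i,u}(x^\cH)$ is the image of the parent of $\cH$ under $\cK_{i-1,u}$. Iterating back to date $j$ yields
\[
x^{\cH_u(s)}=\sum_{\cC_j}\bar w^{\cC_j}\cK_{j,u}(x^{\cC_j})+O_\prec(\epsilon^2),
\qquad\sum\bar w=1,\quad\sum|\bar w|\le(1+1/N)^N.
\]
By (F3), each $\cK_{j,u}(x^{\cC_j})$ differs from $x_u^\theta(s)$ by $O_\prec(\rho^N)$ in mean and $O_\prec(\rho^{2N})$ in covariance. The errors at date $u$ are thus $\prec\rho^N+\epsilon^2$ and $\prec\rho^{2N}+\epsilon^2$. By (\ref{kappa}) their total is below $\epsilon$, which completes the induction.

All errors are now known to be $\prec\rho^N$. Repeating the calculation with $\epsilon=\Gamma^p\rho^N$ gives the covariance bound. The bounds for collapsed components follow from (F3) and (\ref{avg}).
\end{proof}

Let $\cL_k(\theta)$ be the total weight at date $n$ when we collapse at dates up to $k$ and keep all continuations afterwards. Then $\cL_0$ is exact and $\cL_n=\hat\cL$. Put $\hat f_k=\partial_\theta\log\cL_k(0)$. Thus $\hat f_0=\E[f\mid Y_n]$, and $\hat f_n$ is the estimate of Algorithm \ref{A2}.

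\begin{lemma}\label{L4}
If $(\theta,k)$ is allowed and $k\geq1$, then $\cL_k(\theta)/\cL_{k-1}(\theta)=1+O_\prec(\rho^{3N})$.
\end{lemma}

\begin{proof}
Fix $\cC$ at date $k$ and a continuation $s_{k+1},\dots,s_n$, and extend them to a path $s$. Let $\ell(x)=\prod_{u>k}\Lambda_u$, as a function of the moments $x$ at date $k$. By (F2), $\ell=\ell_0(1+O(\Gamma^{-2}))$ on $\mathbb B_k(s)$, where $\ell_0>0$. Its first three derivatives are therefore $\prec\ell_0$ on the half ball.

For real $\theta$, $a$ and $P\ge0$, the value $\ell(a,P)$ is the density of the remaining data along $s$ when $\alpha_k\sim\mathcal N(a,P)$. If $k<t$, it is multiplied by the conditional mean of $\exp(\theta f)$. Hence $\ell(a,P+V)=\E\,\ell(a+\xi,P)$ for $\xi\sim\mathcal N(0,V)$ and small $V\ge0$. Differentiating at $V=0$ gives the heat equation
\[
\partial_P\ell\,[V]=\tfrac12\tr(V\nabla_a^2\ell).
\]
By linearity and analytic continuation it holds for all symmetric $V$, throughout the ball and the disc of $\theta$.

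By Lemma \ref{L3} and (F3), $d^\cH\prec\rho^N$ and $P^\cH-P^\cC\prec\rho^{2N}$. Expanding about $x^\cC$ gives
\[
\ell(x^\cH)=\ell(x^\cC)+\nabla_a\ell'\,d^\cH+\tfrac12\tr(D^\cH\nabla_a^2\ell)+O_\prec(\rho^{3N}\ell_0).
\]
By (\ref{match}), $\sum\gamma^\cH\ell(x^\cH)=\gamma^\cC\ell(x^\cC)(1+O_\prec(\rho^{3N}))$. Multiply by the probability of the continuation, and sum over continuations and over $\cC$. The left side becomes $\cL_{k-1}$ and the main terms sum to $\cL_k$. Their arguments lie in $[-1,1]$, so the sum of their moduli is at most $2|\cL_k|$. The claim follows.
\end{proof}

\subsection{Distant Dates\label{far}}

Now assume (\ref{local}). Since $z_u^2\le2\sum_i\rho^{|u-i|}(1+|y_i|^2)$, there is $C_1$ such that
\[
\sum_{|u-t|\le k}z_u^2\le C_1(k+N)\qquad(k\ge0).
\]
Call $u$ \emph{good} if $z_u^2\le16C_1$. For $k\ge N$, at most $k/8$ dates within distance $k$ of $t$ are not good.

Fix dates $k<k'\le n'\le n$. Let $\xi$ range over a finite set of pasts, each with a final regime $s_k$ and a weight $\pi(\xi)>0$. Give the sequence $(\xi,s_{k+1},\dots,s_{n'})$ the weight
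\[
\pi(\xi)\prod_{u=k+1}^{n'}Q(s_{u-1},s_u)\exp\phi_u,
\]
where $\phi_u$ is a real function of $(\xi,s_{k+1},\dots,s_u)$. Suppose that, for $k<j\le u$,
\begin{equation}\label{var}
|\phi_u-\tilde\phi_u|\le Cz_j^2\rho^{(u-j)/2}
\end{equation}
whenever the two arguments share their regimes at dates $j+1,\dots,u$. By Lemma \ref{L2} and $|\log\Lambda_u|\le Cz_u^2$, this holds for $\phi_u=\log\Lambda_u$ along real regular sequences.

\begin{lemma}\label{L5}
Let $l\ge1$, and let $(k,k'-\nu-l]$ contain $G\ge1$ good dates at least $\nu+l$ apart. Then the total weight of $(\xi,s_{k'},\dots,s_{n'})$ has the form
\[
U(\xi)\,V(s_{k'},\dots,s_{n'})\exp\zeta,\qquad|\zeta|\le C\tau^G+CG\rho^{l/2}.
\]
Here $\tau\in(0,1)$ depends only on the model and $B$, and $U$ does not depend on $n'$. The last term can be omitted if each $\phi_u$ depends only on the last $l$ regimes.
\end{lemma}

\begin{proof}
Let the good dates be $j_1<\dots<j_G$. Put $k_i=j_i+\nu+l-1$, and let $\cB_i$ be the block of regimes at dates $j_i+\nu,\dots,k_i$. Set $\cB_0=\xi$, $k_0=k$ and $k_{G+1}=n'$.

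For $i\ge1$ and $k_i<u\le k_{i+1}$, evaluate $\phi_u$ with everything before $\cB_i$ replaced by a fixed admissible choice depending only on $\cB_i$. By (\ref{var}) this changes each log weight by at most $CG\rho^{l/2}$. It changes nothing in the last case of the lemma.

Now sum over the regimes between the blocks. The weight becomes $\pi(\xi)$ times an entry of a product $A_1\cdots A_GA_{G+1}$ of nonnegative matrices, where $A_i$ collects the dates in $(k_{i-1},k_i]$. For $i\le G$, its rows are indexed by $\cB_{i-1}$ and its columns by $\cB_i$.

In such an $A_i$, the factors with $u\le j_i$ involve no later regimes. By (\ref{var}), $\sum_{j_i<u\le k_i}\phi_u$ is a function of $\cB_i$ up to a bounded error. Summing over the connecting regimes then gives the factor $Q^\nu(s_{j_i},s_{j_i+\nu})\in[c,1]$. So $A_i$ is, entry by entry, within a bounded factor of a positive matrix of rank one.

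For a positive matrix put $\operatorname{diam}A=\max\log(A_{ab}A_{a'b'}/A_{ab'}A_{a'b})$. Birkhoff's theorem states that
\[
\operatorname{diam}(A\tilde A)\le\tanh(\tfrac14\operatorname{diam}\tilde A)\operatorname{diam}A
\]
for positive $A$ and $\tilde A$. Hence $\operatorname{diam}(A_1\cdots A_G)\le C\tau^G$, and this product is within a factor $\exp(\pm C\tau^G)$ of a matrix of rank one. Multiplying by $A_{G+1}$ preserves this property and the left factor.
\end{proof}

The next lemma concerns exact smoothing and does not need (\ref{global}).

\begin{lemma}\label{L6}
For large $N$, the value $\E[f\mid Y_n]$ changes by at most $e^{-cN^2}$ under either or both of the following operations.
\begin{enumerate}
\item The filtering distribution at a date $k\le t-W$ is replaced by a finite mixture of Gaussians, each attached to a regime, all of whose continuations are regular.
\item The observations after a date $n'\ge t+W$ are discarded.
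\end{enumerate}
\end{lemma}

\begin{proof}
Given the starting component and the regimes, the single-regime smoothing formulae give the mean and covariance of $\alpha_t$ as
\[
a_t+P_t\sum_{u>t}\Phi_{t,u-1}'\psi_u,\qquad P_t-P_t\Big(\sum_{u>t}\Phi_{t,u-1}'J_u\Phi_{t,u-1}\Big)P_t.
\]
So the conditional mean $\bar f$ of $f$ satisfies $|\bar f|\le Cz_t^2\le CN$. Put $W'=\lfloor W/2\rfloor$, and take two regular sequences that share their regimes and data within distance $W'$ of $t$. Their values of $\bar f$ differ by at most $Cz_t^2\rho^{W'/2}$. This follows from Lemma \ref{L2} for the terms with $u\le t+W'$, and from the decay of $\Phi$ for the rest.

We apply Lemma \ref{L5} with $l=N^2$. Each of the intervals $(t-W,t-W')$ and $(t+W',t+W)$, when it lies in the sample, contains $G$ suitable good dates with $cN^2\le G\le W$. Thus $|\zeta|\le e^{-cN^2}$.

For the first operation, let $\xi$ range over the components of both mixtures and take $k'=t-W'$. The two posterior laws of the regimes from $k'$ onwards agree up to a factor $1+O(e^{-cN^2})$. For the second, let $\xi$ consist of the starting component and the regimes through $t+W'$, and take $k'=t+W$. For either end of the sample, the posterior of $\xi$ is proportional to $U(\xi)$ up to such a factor. In both cases the bounds on $\bar f$ complete the proof.
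\end{proof}

It remains to show that the approximate filter itself forgets the tilt.

\begin{lemma}\label{L7}
Under (\ref{local}) and (\ref{global}), if $t+W<n$, then $\hat f_n-\hat f_{t+W}\prec e^{-cN^2}$.
\end{lemma}

\begin{proof}
A dot denotes the derivative at $\theta=0$. For $u\ge t$, let $X_u$ be the largest $\|\dot x\|$ among the components at date $u$, collapsed or not. Let $\Omega_u$ be the oscillation of $\dot\gamma^\cH/\gamma^\cH$ over the histories at date $u$.

Put $\phi_i=\log\Lambda_i^{\cH_i}$. By induction, the weight $\gamma^\cH$ at date $u$ is the sum of $\prod_{i\le u}Q(s_{i-1},s_i)\exp\phi_i$ over the paths ending in $\cH$. Let $\E_u$ be the expectation under these path weights, normalised, at $\theta=0$. Then
\begin{equation}\label{score}
\frac{\dot\gamma^\cH}{\gamma^\cH}=\sum_{i=t}^u\E_u[\dot\phi_i\mid\cH_u=\cH],\qquad
\dot\phi_t\prec1,\qquad\dot\phi_i\prec X_{i-1}\quad(i>t).
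\end{equation}
Each $\phi_i$ depends only on the last $N$ regimes. By Lemma \ref{L3} it is within $O_\prec(\rho^N)$ of $\log\Lambda_i(s)$. These two facts and (\ref{kappa}) give (\ref{var}).

Select good dates after $t$ greedily, at least $\nu+N$ apart. Let $G(u)$ count those up to $u$, so that $G(u)\ge c(u-t)/N-1$, and put $\omega_u=\tau^{G(u)}$. Apply Lemma \ref{L5} with $\xi=(s_1,\dots,s_i)$, $k'=u-N+1$, $n'=u$ and $l=N$. All but at most two of the selected dates in $(i,u]$ can be used. So the $i$th term in (\ref{score}) has oscillation at most $C\max|\dot\phi_i|\,\omega_u/\omega_i$; this bound is trivial if no date remains. With $S_u=1+\sum_{i=t}^uX_i/\omega_i$, we obtain
\begin{equation}\label{osc}
X_u+\Omega_u\prec\omega_uS_u.
\end{equation}

Next we bound $X_u$. By (\ref{match}), a constant may be subtracted from $\delta\log\gamma^\cH$ in the last two lines of (\ref{dC}). Hence, at date $i$,
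\[
\dot x^\cC=\sum w^\cH\dot x^\cH+O_\prec\big(\rho^N(X_i+\Omega_i)\big),
\]
and the sum is a convex combination. Along any path, the Jacobians of the Kalman steps in the filter are within $O_\prec(\rho^N)$ of those of the exact steps. By (F3), products of $l$ consecutive exact Jacobians are $\prec\rho^l$. By (\ref{prod}), the corresponding products in the filter are $\prec\rho^{l/2}$. Therefore
\[
X_u\prec\rho^{(u-t)/2}+\rho^N\sum_{i=t}^u\rho^{(u-i)/2}(X_i+\Omega_i).
\]
The selected dates are at least $N$ apart, so $\omega_i/\omega_u\le C\rho^{-(u-i)/4}$ for large $N$. Divide by $\omega_u$, use (\ref{osc}) and sum over $u$. By (\ref{kappa}) this gives
\[
S_u\le\Gamma^p+\rho^{N/2}\sum_{i=t}^uS_i,\qquad\text{and hence}\qquad S_u\le\Gamma^p(1-\rho^{N/2})^{-(u-t+1)}.
\]
Since $\rho^{N/2}=o(1/N)$, (\ref{osc}) now yields
\begin{equation}\label{decay}
X_u+\Omega_u\prec e^{-c(u-t)/N}.
\end{equation}

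Let $k=t+W$. The value $\hat f_k$ is an average of the $\dot\gamma^\cH/\gamma^\cH$ at date $k$, plus an average of derivatives of the functions $\log\ell$ of Lemma \ref{L4}. The latter are $\prec X_k$. Also $\hat f_n=\sum_{i\ge t}\E_n\dot\phi_i$. The factors after date $k$ depend on earlier regimes only through $\cH_k$, so the terms with $i\le k$ give another average of the same $\dot\gamma^\cH/\gamma^\cH$. Thus $\hat f_n-\hat f_k\prec\Omega_k+\sum_{i\ge k}X_i$, and (\ref{decay}) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T}}

For part 1, multiply the ratios of Lemma \ref{L4} at $\theta=0$ and use (\ref{kappa}).

For part 2, put $k_-=\max(0,t-W)$ and $k_+=\min(n,t+W)$. By Lemma \ref{L4}, $\log(\cL_{k_+}/\cL_{k_-})$ is holomorphic and $\prec\rho^{3N}$ on the disc $|\theta|\le\Gamma^{-8}$. Cauchy's estimate gives
\[
\hat f_{k_+}-\hat f_{k_-}\prec\rho^{3N}.
\]
If $k_->0$, then $\hat f_{k_-}$ is the exact smoothed value started from the GPB mixture at date $k_-$. Its continuations are regular by Lemmas \ref{L2} and \ref{L3}, so Lemma \ref{L6} bounds $\hat f_{k_-}-\hat f_0$. If $k_+<n$, Lemma \ref{L7} bounds $\hat f_n-\hat f_{k_+}$. Hence $\hat f_n-\E[f\mid Y_n]\prec\rho^{3N}$. The means are $\prec1$, so the same bound holds for the covariance. By (\ref{kappa}), $\mathcal E_{t,n}\le\lambda^{3N}/2$ for large $N$.

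For part 3, consider the extended block used for date $t$. Its data satisfy (\ref{local}), and $|y_u|^2\le B(2W+N)\le e^{2\kappa N}$ for large $N$. So the output is within $\lambda^{3N}/2$ of the exact smoother for that block. A restart from $(a_0,P_0)$ with the dummy regime $0$ generates regular sequences, by Assumption \ref{As}. Lemma \ref{L6} shows that the exact smoothers for the block and for the full sample differ by $O(e^{-cN^2})$. This proves the theorem. \rule{0.5em}{0.5em}

\section{Three Examples\label{S4}}

All three models are scalar, have two serially independent regimes and satisfy Assumption \ref{As}. We write $\varphi$ for the standard normal density.

\subsection{Smoothing with Prior Transition Probabilities}

Let $\alpha_t=\alpha_{t-1}/2$ with $\alpha_0\sim\mathcal N(0,4)$, and let $y_t=\alpha_t+\sigma s_t+\varepsilon_t$. The regimes $s_t=\pm1$ are equally likely.

\begin{proposition}
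For $n=2$ and every $N\ge2$, the HKKM estimate of $\alpha_1$ has mean square error at least $4\sigma^2/81$. The filter and Algorithm \ref{A2} have mean square error at most $1$.
\end{proposition}

\begin{proof}
With independent regimes, their Algorithm 3 returns the filtered probabilities. Their Algorithm 4 averages the second innovation over $s_2$ with weights $1/2$. Since $P_1=1/2$ and $F_2=9/8$, it gives $a_1+\frac29(y_2-a_1/2)$ for each $s_1$. The estimate is therefore $\frac89\E[\alpha_1\mid y_1]+\frac29y_2$. Its error is $\frac29\sigma s_2$ plus a variable independent of $s_2$. The other two estimates are exact conditional means, and $\operatorname{Var}\alpha_1=1$.
\end{proof}

\subsection{Sharpness of the Rate}

Fix $\rho\in(0,1)$. Let $\alpha_t=\rho\alpha_{t-1}+\sigma1\{s_t=1\}$ with $\alpha_0=0$, let $y_t=\alpha_t+\varepsilon_t$, and let $\Pr[s_t=1]=1/4$. Here $P_u=0$ and $L_u=\rho$ along every path.

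\begin{proposition}
For small $\sigma>0$, every $N\ge2$ and $n=N+1$,
\[
\hat\alpha_{n|n}-\E[\alpha_n\mid Y_n]\ge\sigma^3\rho^{3N}/32.
\]
This holds for the data $y\equiv0$, and with probability at least $1/4$ under the model.
\end{proposition}

\begin{proof}
Take data with $|y_n|\le1/2$ and $\sum_u\rho^{u-1}|y_u|\le12/(1-\rho)$. For small $\sigma$, Markov's inequality shows that they have probability at least $1/3-1/12$. All remainders below are uniform in $N$ and in such data.

The filter is exact until the collapse at date $N$. Given $\cC_N$ and $Y_N$, the state $\alpha_N$ takes two values of size $O(\sigma)$ at distance $\sigma\rho^{N-1}$. The likelihood ratio between them is $1+O(\sigma)$, so the upper one has probability $1/4+O(\sigma)$. The third central moment is thus $\sigma^3\rho^{3N-3}(3/32+O(\sigma))$.

Put $\bar\alpha=\E[\alpha_n\mid Y_n]=O(\sigma)$ and
\[
\chi(x)=\sum_j\Pr[s_n=j]\,(\rho x+\sigma1\{j=1\}-\bar\alpha)\,\varphi(y_n-\rho x-\sigma1\{j=1\}).
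\]
The exact filter at date $N$ integrates $\chi$ to zero. The error in question is the integral of $\chi$ under the collapsed filter, divided by $\varphi(y_n)+O(\sigma)$. The fourth derivative of $\chi$ is bounded, and $\chi'''(x)=3\rho^3(y_n^2-1)\varphi(y_n)+O(\sigma)$ for $x=O(\sigma)$. The collapse keeps two moments and sets the third central moment to zero. By Taylor's formula the error is
\[
\sigma^3\rho^{3N}\big[\tfrac3{64}(1-y_n^2)+O(\sigma)\big],
\]
and $\frac3{64}\cdot\frac34>\frac1{32}$.
\end{proof}

At $t=n$ the smoother equals the filter, and the sample here fits in one block. So neither Algorithm \ref{A2}, nor Algorithm \ref{A3}, nor any smoother that agrees with the filter at the last date has a better exponent.

\subsection{Outliers in the Distant Past}

Let $\Pr[s_t=1]=q=10^{-4}$. Let $\alpha_t=\alpha_{t-1}/2$ in regime 1 and $\alpha_t=0$ in regime 2, with $\alpha_0\sim\mathcal N(0,1)$ and $y_t=\alpha_t+\varepsilon_t$. Assumption \ref{As} holds with $\rho=1/2$.

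\begin{proposition}\label{P3}
For every $N\ge2$ and all sufficiently large $n$, there are data with $\max|y_u|\le10\cdot40^N$ that satisfy (\ref{local}) at $t=n$ with $B=10^4$, and for which the GPB($N$) filter gives
\[
\hat\mu^{(1)}_{n|n}\ge0.9,\qquad\text{whereas}\qquad\Pr[s_n=1\mid Y_n]\le2q.
\]
\end{proposition}

\begin{proof}
Divide all weights at date $u$ by $\prod_{i\le u}\varphi(y_i)$, and let $S_u$ be their total, with $S_0=1$. A history containing regime 2 has $a=P=0$ and likelihood ratio one. Let $(\gamma_u,a_u,P_u)$ be the uncollapsed component of $(1,\dots,1)$. For $u\ge N$ it is merged with $(2,1,\dots,1)$, whose weight is
\[
\gamma_u^*=(1-q)q^{N-1}S_{u-N}.
\]
Let $w$ be its share in the collapse at date $u-1$, with $w=1$ if nothing is merged. Its forecast mean and variance at date $u$ are
\[
m=wa_{u-1}/2,\qquad V=\big[wP_{u-1}+w(1-w)a_{u-1}^2\big]/4.
\]
Put $\beta_u=\Lambda_u/\varphi(y_u)$. The Kalman step gives $P_u=V/(1+V)$ and
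\begin{equation}\label{steer}
y_u=a_u+\frac{a_u-m}V,\qquad(1+V)a_u^2=m^2+V\big[\log(1+V)+2\log\beta_u\big].
\end{equation}
Hence $y_u$ can be chosen to produce any $\beta_u\ge1$, with $a_u>0$.

\emph{Choice of data.} Take $y_1=5\cdot8^N$, so that $a_1=8^N$ and $\beta_1\ge1/q$. Take $\beta_u=1$ for $2\le u\le N$. For $N<u<n$, choose $\beta_u$ so that $\gamma_u=\gamma_u^*$, which makes the share $1/2$. Since $\gamma_N+\gamma_N^*=q^{N-1}S_1$, this means
\[
\beta_{N+1}=\frac{1-q}q,\qquad\beta_u=\frac{S_{u-N}}{2qS_{u-N-1}}\quad(u\ge N+2).
\]
We have $S_u-S_{u-1}=\gamma_u(1-1/\beta_u)$ and $\gamma_u^*\le S_{u-N}$. By induction, $1\le S_u/S_{u-1}\le2$ for $2\le u<n$, and $1/(2q)\le\beta_u\le1/q$ for $N<u<n$. Finally take $y_n=20\sqrt N$.

\emph{The merged variance persists.} For $2\le u\le N$ we have $a_u^2\ge a_{u-1}^2/5$ and $P_u\ge5^{-u}$. The share at date $N$ is at least $1/2$. So $m\ge1$ at date $N+1$, and $a_{N+1}\ge1$ by (\ref{steer}). From then on, $a_{u-1}\ge1$ implies $V\ge1/16$, and hence $a_u^2\ge\frac2{17}\log5000>1$.

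\emph{The data become bounded.} For $2\le u<n$, (\ref{steer}) gives
\[
a_u^2\le m^2+V+2\log(1/q)\le a_{u-1}^2/4+19.
\]
So $a_u^2\le64^N4^{1-u}+26$. Since always $V\ge5^{-N}/8$, we get $|y_u|\le10\cdot40^N$. For $3N+2\le u<n$ we get $|y_u|\le17\sqrt{27}<90$. The first $3N+1$ observations do not depend on $n$, so (\ref{local}) holds with $B=10^4$ for large $n$.

\emph{The last date.} Here $1/16\le V\le2$ and $0\le m\le y_n$, so $2\log\beta_n\ge400N/17-\log3$. Therefore
\[
\gamma_n=2q\gamma_{n-1}^*\beta_n\ge(q/2)^N\beta_nS_{n-1}\ge9S_{n-1}.
\]
The other histories have total weight at most $S_{n-1}$, which proves the first claim.

In the exact filter, the paths that visit regime 2 before date $n$ have total weight at least $1-q$. Among them, $s_n=1$ has probability $q$. The two remaining paths have total weight at most $q^{n-1}\exp\{\frac12(\sum_u2^{-u}|y_u|)^2\}$, which tends to zero as $n$ grows.
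\end{proof}

\section{Conclusions\label{S5}}

Differentiating the GPB or IMM likelihood gives a smoother with the cost and the matrix inversions of the filter. Its error decays at the cube of the Kalman forgetting rate, and this exponent is sharp. With periodic restarts the bound holds for every sample length, under only a mean-square condition on the data.

Three limits remain. The threshold $N_0$ and the block length $N^4$ are not optimised, so the theorem gives no numerical guarantee for $N=2$, and it does not cover IMM(1). Assumption \ref{As} requires stability along every regime path, which is stronger than stability on average. Finally, the data in Proposition \ref{P3} are constructed for the purpose. We do not know whether restarts are needed when the model generates the data and $n$ exceeds $\exp(e^{\kappa N})$.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
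\item Atar, R. and O. Zeitouni (1997). Exponential stability for nonlinear filtering. \emph{Annales de l'Institut Henri Poincar\'e B} 33, 697--725.
\item Balenzuela, M., A. Wills, C. Renton and B. Ninness (2022). A new smoothing algorithm for jump Markov linear systems. \emph{Automatica} 140. arXiv:2004.08561.
\item Barber, D. (2006). Expectation correction for smoothed inference in switching linear dynamical systems. \emph{Journal of Machine Learning Research} 7, 2515--2540.
\item Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \emph{Transactions of the American Mathematical Society} 85, 219--227.
\item Blom, H. and Y. Bar-Shalom (1988). The interacting multiple model algorithm for systems with Markovian switching coefficients. \emph{IEEE Transactions on Automatic Control} 33, 780--783.
\item Colemont, T., B. Evens, T. G. F. Li and F. De Ceuster (2026). Modified Bryson--Frazier smoothing and hyperparameter learning for temporal Gaussian process regression. arXiv:2608.17595.
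\item de Jong, P. (1988). A cross-validation filter for time series models. \emph{Biometrika} 75, 594--600.
\item Durbin, J. and S. J. Koopman (2012). \emph{Time Series Analysis by State Space Methods}, 2nd ed. Oxford University Press.
\item Eisner, J. (2016). Inside-outside and forward-backward algorithms are just backprop. \emph{Proceedings of the Workshop on Structured Prediction for NLP}, 1--17.
\item Hashimzade, N., O. Kirsanov, T. Kirsanova and J. Maih (2024). On Bayesian filtering for Markov regime switching models. arXiv:2402.08051.
\item Hashimzade, N., O. Kirsanov, T. Kirsanova and J. Maih (2026). Filtering and smoothing in state-space models with multiple regimes. \emph{Journal of Business and Economic Statistics}. doi:10.1080/07350015.2026.2656466.
\item Kim, C.-J. (1994). Dynamic linear models with Markov-switching. \emph{Journal of Econometrics} 60, 1--22.
\item Kim, Y. M. and K. H. Kang (2019). Likelihood inference for dynamic linear models with Markov switching parameters: on the efficiency of the Kim filter. \emph{Econometric Reviews} 38, 1109--1130.
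\item Li, C. Asymptotic properties of approximated maximum likelihood estimator in Markov-switching state-space models. Working paper.
\item Zoeter, O. and T. Heskes (2005). Change point problems in linear dynamical systems. \emph{Journal of Machine Learning Research} 6, 1999--2026.
\end{list}

\end{document}
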